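\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Open Question}
\newcommand{\pam}{\mathsf{PA}^-}
\newcommand{\iopen}{\mathsf{IOpen}}
\newcommand{\coll}{\mathsf{Coll}}
\newcommand{\doi}{\mathsf{DOI}}
\newcommand{\ea}{\mathrm I\Delta_0+\mathsf{Exp}}
\newcommand{\rc}{\mathsf{rc}}
\newcommand{\X}{\mathsf X}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\QQ}{\mathcal Q}

\title[An Optimal Restricted Completion]{An Optimal Restricted Completion
of\\ Open Induction with Collection}
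\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Enayat, \L e\l yk and Visser proved that open induction with full collection
has a completion axiomatized by $\Sigma_n$-sentences, for some $n$. We show
that such a completion can contain all true universal sentences, and can at
the same time be axiomatized by one $\Pi_2$-sentence together with
$\Sigma_1$-sentences. Our model is normal and has cofinally many twin primes.
Both improvements are sharp: no consistent set of $\Sigma_2$-sentences proves
$\pam$ with collection, and over that theory the true
$\forall\mathsf E_1$-sentences yield all of Peano Arithmetic.
\end{abstract}

\maketitle

\section{Introduction}

An arithmetical theory has \emph{restricted complexity} if, for a fixed $n$,
it has a set of axioms that are all $\Sigma_n$. Bounded quantifiers are not
counted in this measure. Enayat and Visser \cite[Theorem B]{EV} showed that no
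consistent completion of $\ea$ has restricted complexity. Weaker theories
behave differently. Write $\iopen$ for open induction and $\coll$ for the full
collection scheme. We start from the main result of \cite{ELV}.

\begin{theorem}[Enayat, \L e\l yk and Visser]
Some completion of $\iopen+\coll$ is axiomatized by one sentence together with
a set of $\Sigma_1$-sentences.
\end{theorem}

The complexity of the one sentence is not determined there. Moreover, the
model used is an iterate of Shepherdson's model \cite{Sh}, so the completion
says that $\sqrt2$ is rational. In \cite[Section 8]{ELV} it is asked whether
one can have normality and other good algebraic properties.

A strong demand of this kind is \emph{Diophantine correctness}: every universal
sentence true in $\N$ should hold. Following Raffer \cite{Ra}, let $\doi$ be
$\iopen$ plus all these sentences. A universal sentence consistent with $\pam$
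is true, so $\doi$ is the largest consistent extension of $\iopen$ by universal
sentences.

\begin{theorem}\label{main}
There are a model $\D$ and a $\Pi_2$-sentence $\Phi$, true in $\D$, with the
following properties.
\begin{enumerate}[$1$.]
\item $\D\models\doi+\coll$. Also, $\D$ is normal and has cofinally many twin
primes.
\item $\Phi$ proves $\pam+\coll$, and over $\Phi$ every formula is equivalent
to a $\Sigma_1$-formula. Hence $\mathrm{Th}(\D)$ is axiomatized by $\Phi$ and a
set of $\Sigma_1$-sentences.
\end{enumerate}
\end{theorem}

Thus every consistent extension of $\iopen+\coll$ by universal sentences has a
$\Pi_2$-axiomatized completion. One can neither replace $\Pi_2$ by $\Sigma_2$,
nor allow bounded existential quantifiers in the added sentences.

\begin{theorem}\label{sharp}
\leavevmode
\begin{enumerate}[$1$.]
\item No consistent set of $\Sigma_2$-sentences proves $\pam+\coll$.
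\item $\pam+\coll$ together with the true $\forall\mathsf E_1$-sentences proves
$\mathsf{PA}$, and so has no consistent completion of restricted complexity.
\end{enumerate}
\end{theorem}

Theorem~\ref{main} answers the question of \cite{ELV} for normality, for
cofinal primes, and for all universal properties. It does not give greatest
common divisors or the B\'ezout property.

From \cite{ELV} we take the plan of iterating a construction along a
homogeneous order, the definition of the standard cut, and the use of a
definable back-and-forth system. We apply that system to compare the model with
its own initial segments, rather than with a copy coded in $\omega$. This is
what brings the complexity down to $\Pi_2$.

We adjoin integer parts by Wilkie's method \cite{Wi}, which Berarducci and
Otero \cite{BO} carried out with Puiseux polynomials. End extensions of normal
models were studied by Marker \cite{Ma}. Raffer \cite{Ra} reduced the
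Diophantine correctness of rings of real Puiseux polynomials to a problem of
value distribution, and solved that problem for a class of rings. Collection
forces us to treat the problem over a nonstandard ground field, and we give a
full proof in that setting. We must also make Wilkie's choices coherently and
symmetrically at infinitely many levels.

The paper is arranged as follows. Section~\ref{basics} has the preliminaries,
and Section~\ref{framework} gives a criterion for a $\Pi_2$-axiomatization.
Section~\ref{points} contains the number theory. In Section~\ref{model} we
build $\D$ and prove Theorem~\ref{main}. Section~\ref{limits} proves
Theorem~\ref{sharp}.

\section{Basics}\label{basics}

\subsection{Theories}
Our signature is $\{0,1,+,\times,<\}$. The models of $\pam$ are the
non-negative parts $R^{\geq0}$ of discretely ordered commutative rings $R$. The
scheme $\coll$ consists of the formulas
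\[\forall x{<}v\,\exists y\,\varphi\to
\exists w\,\forall x{<}v\,\exists y{<}w\,\varphi ,\]
with parameters. A \emph{universal} sentence has a quantifier-free matrix. A
$\forall\mathsf E_1$-sentence may also have, after its universal quantifiers,
existential quantifiers bounded by terms.

We write $\rc(R)$ for the real closure of the fraction field of $R$. By
Shepherdson's theorem \cite{Sh}, a discretely ordered $R$ has
$R^{\geq0}\models\iopen$ iff every element of $\rc(R)$ is at finite distance
from $R$.

\subsection{Sequences and Cuts}
We use Je\v r\'abek's coding of sequences in $\pam$; see \cite{Je} and
\cite[Section 2.2]{ELV}. Being a sequence, the length and the entries are
$\Delta_0$-definable. The length and entries are bounded by the code, and every
tuple of standard length has a code.

A \emph{cut} is an initial segment that contains $1$ and is closed under $+$
and $\times$. A cut is a $\Delta_0$-elementary submodel satisfying $\pam$, so it
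contains codes for all its tuples.

\begin{lem}[{\cite[Section 2.5]{ELV}}]\label{dorroh}
Suppose $R=\Z\oplus J$, where $J$ is an ideal whose nonzero elements are
infinite. Then the standard cut $\omega$ is $\Delta_0$-definable in $R^{\geq0}$.
\end{lem}

Indeed, $x$ is standard iff every $y\leq x$ is a sum of four squares, since an
element congruent to $-1$ modulo $J$ is not such a sum.

\subsection{Towers}
Let $K$ be a subfield of a real closed field $\F$, and let $\X$ be positive
infinite over $\F$. For a subfield $E$ of $\F$, let $\PP(E)$ be the ordered ring
of \emph{Puiseux polynomials}, i.e., finite sums $\sum g_e\X^e$ with $g_e\in E$
and $e\in\Q^{\geq0}$.

\begin{definition}
A \emph{tower} over $K$ is a sequence $y_i=p_i+\theta_i$, $1\leq i\leq n$, where
the $\theta_i\in\F$ are algebraically independent over $K$ and
$p_i\in\PP(E_{i-1})$. Here $E_i=\rc(K(\theta_1,\dots,\theta_i))$. We put
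$A_i=K[\X,y_1,\dots,y_i]$. The tower is \emph{discrete} if $A_n\cap\F=K$.
\end{definition}

The $\theta_i$ are algebraic over $A_n$, so $\X,y_1,\dots,y_n$ are algebraically
independent over $K$. The next lemma is a version of Wilkie's extension step.

\begin{lem}\label{wilkie}
Let $A\subseteq\PP(E)$ be a $K$-algebra with $A\cap E=K$. Suppose that
$p\in\PP(E)\setminus(A+E)$ and that $\theta\in\F$ is transcendental over $E$.
Then $A[p+\theta]\cap\F=K$.
\end{lem}

\begin{proof}
Suppose $\sum_{i\leq d}a_i(p+\theta)^i\in\F$, with $a_i\in A$ and $a_d\neq0$.
Written as a polynomial in $\theta$, this sum must have all its coefficients in
$E$. So $a_d\in K$. If $d>0$, then also $da_dp+a_{d-1}\in E$, which puts $p$ in
$A+E$.
\end{proof}

\section{The Framework}\label{framework}

In this section, all definitions are without parameters.

\begin{theorem}\label{criterion}
Let $\mathcal M\models\pam$ and let $G$ be a group of automorphisms of
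$\mathcal M$. Assume:
\begin{enumerate}[$1$.]
\item $\omega$ is $\Delta_0$-definable in $\mathcal M$.
\item The relation $\sim$ of lying in the same $G$-orbit is definable.
\item For some $\Delta_0$-formula $\iota$, the sets $I_c=\{x<c:\iota(x,c)\}$,
with $c$ nonstandard, are cuts and cover $\mathcal M$.
\item If $c$ is nonstandard, $a\in I_c$ and $b\in\mathcal M$, then some $g\in G$
fixes $a$ and sends $b$ into $I_c$.
\end{enumerate}
Then $\mathcal M$ satisfies a $\Pi_2$-sentence $\Phi$ that proves $\pam+\coll$
and over which every formula is equivalent to a $\Sigma_1$-formula.
\end{theorem}

\begin{proof}
Let $\mu$ be a $\Delta_0$-formula defining the nonstandard elements of
$\mathcal M$. In this proof the length of a sequence is required to satisfy
$\neg\mu$; standard numbers do so in every model of $\pam$. Let $\Psi$ be the
conjunction of $\pam$ and the following sentences.
\begin{enumerate}[(a)]
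\item If $\mu(c)$, then $I_c$ is a cut.
\item $\sim$ is symmetric. If $s\sim t$ are sequences, they have the same
length, and corresponding entries satisfy the same formulas among $x=0$, $x=1$,
$x=y$, $x<y$, $x+y=z$ and $xy=z$.
\item If $s\sim t$ are sequences, then for each $u$ there are $v$ and sequences
$s'\sim t'$ that extend $s$ by $u$ and $t$ by $v$, respectively.
\item If $\mu(c)$ and $s\in I_c$ is a sequence, then for each $u$ there are
$v\in I_c$ and sequences $s'\sim t'$ that extend $s$ by $u$ and by $v$,
respectively.
\end{enumerate}
Our assumptions give $\mathcal M\models\Psi$. In any model of $\Psi$, clauses (b)
and (c) show that $\sim$-related sequences of standard length list tuples of the
same type. By (d) and the Tarski--Vaught test, each $I_c$ with $\mu(c)$ is
therefore an elementary submodel. In particular, $\mathcal M$ satisfies the
$\Pi_2$-sentence
\[\Phi:=\pam\wedge
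\forall c\,\bigl(\mu(c)\to I_c\text{ is a cut}\wedge\Psi^{I_c}\bigr)\wedge
\forall x\,\exists c\,\bigl(\mu(c)\wedge x\in I_c\bigr).\]
Here the superscript denotes relativization, which makes any formula $\Delta_0$.

Let $\mathcal N\models\Phi$. If $\mu(c)$, $\mu(d)$ and $c\in I_d$, then
$I_c\prec I_d$, because $I_d\models\Psi$ and $\mu,\iota$ are absolute. So
$\mathcal N$ is the union of a directed elementary system, and each such $I_c$ is
elementary in $\mathcal N$. Therefore
\[\Phi\vdash\varphi(\bar x)\leftrightarrow
\exists c\,\bigl(\mu(c)\wedge\bar x\in I_c\wedge\varphi^{I_c}(\bar x)\bigr).\]
Collection follows in the usual way: if $I_c$ contains $v$ and the parameters of
an instance of $\coll$, then $c$ is a bound for the required witnesses.
\end{proof}

\section{Integer Points on Towers}\label{points}

We work in an $\aleph_1$-saturated ultrapower $\R^*\supseteq\Q^*\supseteq\Z^*$.
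Throughout this section, $K$ is a countable subfield of $\Q^*$ that is
algebraically closed in $\Q^*$, and $y_1,\dots,y_n$ is a discrete tower over $K$.
We will give $\X,y_1,\dots,y_n$ values in $\Z^*$. To make an induction possible,
we construct polynomial families of such values. Degrees, exponents,
multi-indices and the lengths of tuples are always standard.

\subsection{Choosing a Scale}
Given an infinite $N\in\N^*$, we call $a\in\R^*$
\begin{itemize}
\item \emph{tame}, if $|a|\leq N^\varepsilon$ for all standard $\varepsilon>0$;
\item \emph{large}, if $a\geq N^\varepsilon$ for some standard $\varepsilon>0$;
\item \emph{negligible}, if $|a|\leq N^{-\varepsilon}$ for some standard
$\varepsilon>0$.
\end{itemize}
Let $\OO$ be the ring of tame numbers, and write $a\lesssim b$ for $a\in\OO b$.
Let $k$ be the field of quotients of tame integers. Let $\QQ=k\Z^*$ be the ring
of rationals with tame denominator. By overspill, an internal property of all
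tame positive integers also holds of some large integer $\leq N$.

\begin{lem}\label{scale}
We can embed $E_n$ in $\R^*$ over $K$, and choose $N$, so that $K\subseteq k$, the
fields $E_n$ and $k$ are linearly disjoint over $K$, and the field
$\Omega=\rc(kE_n)$ consists of tame numbers.
\end{lem}

\begin{proof}
The order type of $\bar\theta$ over $K$ is given by countably many strict
polynomial inequalities. By saturation, there is a box $\bar r+\rho[0,1]^n$, with
$\bar r$ and $\rho>0$ in $\Q^*$, all of whose points satisfy them.

Choose a standard $\bar\tau\in[0,1]^n$ with this property: for every $D$ there is
a $C$ such that $|P(\bar\tau)|\geq(2\,\mathrm{height}(P))^{-C}$ for all nonzero
integer polynomials $P$ of degree at most $D$. Almost every $\bar\tau$ will do, by
Borel--Cantelli, since $\{|P|\leq\varepsilon\}$ has measure $O(\varepsilon^c)$ in
the unit cube, with constants depending only on $n$ and $D$.

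Send $\bar\theta$ to $\bar r+\rho\bar\tau$, and take $N$ so big that $K$, $\bar r$
and $\rho$ lie in $k$. By transfer, a nonzero polynomial over $k$ has a tame,
non-negligible value at $\bar\tau$. So $\bar\tau$ is algebraically independent
over $k$, and $k(\bar\tau)$ and its real closure consist of tame numbers. The
extension $k/K$ is regular and free from $E_n$, which gives linear disjointness
\cite[Chapter VIII, \S4]{La}.
\end{proof}

We fix these choices. Nonzero elements of $\QQ$ and of $\Omega$ are not
negligible, and $\QQ\cap\OO=k$. Hence:
\begin{equation}\label{gap}
\text{an element of $\Omega$ at negligible distance from $\QQ$ belongs to $k$.}
\end{equation}

Each $g\in E_i$ is the value at $(\theta_1,\dots,\theta_i)$ of a unique germ of a
smooth $K$-semialgebraic function. Its partial derivatives again correspond to
elements of $E_i$. By algebraic independence, a $K$-semialgebraic set containing
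$\bar\theta$ contains a ball around $\bar\theta$ with radius in $E_n$, and this
radius is not negligible. So, if $\bar\xi-\bar\theta$ is negligible, then
$g\mapsto g(\bar\xi)$ is an embedding of ordered fields, and $g(\bar\xi)-g$ is
negligible.

\subsection{Patches}

\begin{definition}
Let $H\leq N$ be large. A \emph{patch of size $H$} consists of polynomials
$x(h),y_1(h),\dots,y_n(h)$ over $\Z^*$, in a tuple $h$ of one or two variables,
subject to the following condition. On the real box $|h|\leq H$, the functions
\[\xi_0=x/N,\qquad \xi_i=y_i-p_i(x,\xi_1,\dots,\xi_{i-1})\quad(1\leq i\leq n)\]
are negligibly close to $1$ and to $\theta_i$, respectively, and
$\partial^\alpha\xi_i\lesssim H^{-|\alpha|}$ for $0\leq i\leq n$ and
$\alpha\neq0$.
\end{definition}

On a patch, every $F\in\PP(E_n)$ becomes a function of $h$. If $F$ has degree at
most $C$ in $\X$, the chain rule gives
\begin{equation}\label{chain}
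\partial^\alpha F\lesssim N^CH^{-|\alpha|}\qquad\text{for all }\alpha.
\end{equation}
Call a smooth internal function $F$ \emph{$H$-inert} if
\[\partial^\alpha F(0)\in\QQ+\OO H^{-|\alpha|}\qquad\text{for all }\alpha\neq0.\]
These functions form a $k$-vector space. On a patch of size $H$, this space
contains $A_n+E_n$. A family is \emph{$H$-free} if it is linearly independent
over $k$ modulo the $H$-inert functions. We write $\|a\|$ for the distance from
$a$ to the nearest integer.

We use the following quantitative form of Weyl's theorem. It follows from
\cite[Theorem 8.6]{GT}, for a torus and a box with equal sides; see the erratum
for the proof of that case.

\begin{theorem}\label{weyl}
For all $r,t,D$ there is a $C$ with the following property. Let $0<\delta<1/2$,
and let $P=(P_1,\dots,P_r)$ be real polynomials of degree at most $D$ in $t$
variables. Suppose the values of $P$ on $\{1,\dots,H\}^t$ are not $\delta$-dense
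modulo $\Z^r$. Then there is a nonzero $\lambda\in\Z^r$, with
$|\lambda|\leq\delta^{-C}$, such that the coefficient of each nonconstant
monomial $h^\alpha$ in $\lambda\cdot P$ is within $\delta^{-C}H^{-|\alpha|}$ of an
integer.
\end{theorem}

By transfer, if $H$ is large and $L>2$ is tame, the values of an $H$-free family
of polynomials at the integer points of $[1,H/L]^t$ are $1/L$-dense modulo $1$.
The next lemma combines this with Taylor expansion on short progressions, a
device familiar from the study of Hardy sequences \cite{Fr}.

\begin{lem}\label{linear}
Suppose $F_1,\dots,F_m\in\PP(E_n)$ are $H$-free on a patch of size $H$. Then there
is a large $S$ such that, for every $v\in(\R^*)^m$, there is a one-variable patch
of size $S$ on which
\[F_i(s)=z_i(s)+u_i+v_is+\epsilon_i(s).\]
Here $z_i\in\Z^*[s]$, the $u_i$ are constants, and
$\epsilon_i^{(j)}\lesssim S^{-j-1}$ for all $j\geq0$.
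\end{lem}

\begin{proof}
\emph{Step 1: passing to polynomials.}
Consider the $\lambda\in k^m$ for which $\lambda\cdot F$ meets the conditions for
$H$-inertness up to order $D$. These subspaces decrease with $D$, so they vanish
from some $D_0$ on. Hence the following holds for every tame $M$: for each nonzero
integer vector $\lambda$ with $|\lambda|\leq M$, there is an $\alpha$ with
$0<|\alpha|\leq D_0$ and
\[\|\partial^\alpha(\lambda\cdot F)(0)\|>MH^{-|\alpha|}.\]
By overspill, it holds for a large $M$. Choose a standard $\eta>0$ such that
$H_1=HN^{-\eta}$ and $MN^{-\eta D_0}$ are large. Then, for $D\geq D_0$, the Taylor
polynomials $P_i$ of degree $D$ of the $F_i$ at $0$ are $H_1$-free. Take also
$\eta D\geq C+1$, with $C$ as in \eqref{chain}. Taylor's theorem gives
\begin{equation}\label{taylor}
\partial^\alpha(F_i-P_i)\lesssim N^{-1}H_1^{-|\alpha|}
\qquad\text{for $|h|\leq2H_1$ and all $\alpha$.}
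\end{equation}

\emph{Step 2: choosing a progression.}
Write $P_i(a+ws)=\sum_jP_{ij}(a,w)s^j$, so that $P_{ij}$ is homogeneous of degree
$j$ in $w$. We claim that, for every tame positive integer $L$ and every $v$,
there are integer tuples $a,w$ with
\begin{equation}\label{jets}
|a|\leq H_1,\quad|w|\leq \frac{H_1}L,\quad
\|P_{i1}(a,w)-v_i\|\leq\frac1L,\quad\|P_{ij}(a,w)\|\leq\frac1L\quad(j\geq2).
\end{equation}
For a polynomial, inertness is a condition on each monomial separately. So the
polynomials $P_{i1}=w\cdot\nabla P_i(a)$ are $H_1$-free. For each $j\geq2$, choose
a maximal $H_1$-free subfamily of the $P_{ij}$. The union $\mathcal B$ of all these
families, for $j\geq1$, is $H_1$-free, since they have different degrees in $w$.

Each $P_{ij}$ is a $k$-combination of members of $\mathcal B$, plus a polynomial
over $\QQ$, plus a polynomial whose coefficients in total degree $d$ are
$\lesssim H_1^{-d}$. All these terms are homogeneous of degree $j$ in $w$. Let $b$
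be a tame common denominator for the coefficients from $k$ and $\QQ$ that occur
here.

Given a tame $L'>2$, Theorem~\ref{weyl} yields integer tuples $a,w'$ of size at
most $H_1/L'$ such that $\|P_{i1}(a,w')-v_i/b\|\leq1/L'$, while the other members
of $\mathcal B$ are within $1/L'$ of integers. Put $w=bw'$. By homogeneity, the
distances in \eqref{jets} are at most $\kappa/L'$, for a tame $\kappa>0$
independent of $L'$. Taking $L'\geq(\kappa+b)L$ proves the claim.

\emph{Step 3: restricting the patch.}
By overspill, the claim holds for one large $L\leq N$ and all $v$. Put
$S=L^{1/(2D+1)}$ and substitute $h=a+ws$, for $|s|\leq S$. This is a patch of size
$S$. Let $u_i=P_{i0}$, and obtain the coefficients of $z_i$ by rounding
$P_{i1}-v_i$ and the $P_{ij}$ with $j\geq2$. The rounding error is a polynomial of
degree at most $D$, all of whose derivatives are $\lesssim S^D/L=S^{-D-1}$. By
\eqref{taylor}, the $j$-th derivative of the Taylor error is
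$\lesssim N^{-1}L^{-j}$. These bounds give the estimate for $\epsilon_i$.
\end{proof}

\subsection{Climbing the Tower}

\begin{prop}\label{climb}
Let $F_1,\dots,F_m\in\PP(E_n)$, where $m\geq0$, be linearly independent over $K$
modulo $A_n+E_n$. Then there is a patch, of some size $H$, on which they are
$H$-free.
\end{prop}

\begin{proof}
We use induction on $n$. In each case we construct a patch and show that
$\lambda\cdot F=\sum_eg_e\X^e$ is not inert for any nonzero $\lambda\in k^m$. By
linear disjointness, $K$-linear independence in $\PP(E_n)$, also modulo a
subspace, persists when scalars are extended to $k$. We will use that a
negligible element of $\QQ+\OO H^{-j}$, with $j\geq1$, is $\lesssim H^{-j}$.

\emph{The case $n=0$.}
Let $j$ be an integer above all exponents in the $F_i$. Let $0<\eta<1$ be
standard, with $\eta j$ below all their positive exponents. Take $x=N+h$ and
$H=N^{1-\eta}$.

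Suppose $g_e\neq0$ for some non-integer $e$, and take the greatest such $e$. Up to
a tame, non-negligible factor, the $j$-th derivative of $\lambda\cdot F$ at $0$ is
$N^{e-j}$. This is negligible, but not $\lesssim H^{-j}$. If there is no such $e$,
there is a greatest integer $i\geq1$ with $g_i\notin k$. The $i$-th derivative at
$0$ then lies in $i!\,g_i+\QQ$, and we apply \eqref{gap}.

\emph{The induction step: a normal form.}
Write $y=p+\theta$ for $y_n$, and put $A=A_{n-1}$ and $E=E_{n-1}$. Discreteness
gives $p\notin A+E$. Let $V$ be a $K$-linear complement of $A+E+Kp$ in $\PP(E)$, and
let $V[y]$ be the space of polynomials in $y$ with coefficients in $V$. Then
\[\PP(E)[\theta]=\PP(E)[y]=V[y]+A[y]+E[\theta].\]
This follows by induction on the degree in $y$: for $c\in E$, both
$cy^d-c\theta^d$ and $(d+1)py^d-y^{d+1}+\theta^{d+1}$ have degree less than $d$.

We may change the basis of the span of the $F_i$, and subtract elements of
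$A_n+E_n$. So we may assume that $F_1,\dots,F_l\in V[y]$, and that
$F_{l+1},\dots,F_m$ are independent modulo $\PP(E)[\theta]+E_n$. Let
$c_1,\dots,c_r\in V$ be a basis for the span of the coefficients of
$F_1,\dots,F_l$, as polynomials in $y$. Let $W\subseteq E_n$ be the $K$-span of the
coefficients of all the $F_i$, as Puiseux polynomials in $\X$. Choose $d$ bounding
the $y$-degrees of $F_1,\dots,F_l$ and the $\theta$-degrees in $W\cap E[\theta]$.
Choose $C$ bounding the $\X$-degrees of the $F_i$.

\emph{The new patch.}
The elements $p,c_1,\dots,c_r$ are independent modulo $A+E$. Apply the induction
hypothesis and Lemma~\ref{linear} to them, obtaining $S$. Put
$B=\lfloor S^{1/3}\rfloor$, and let $\gamma_i$ be the square root of the $i$-th
prime. We prescribe the slope $-1/B$ for $p$ and the slope $\gamma_i$ for $c_i$.
This gives a patch of size $S$ for $y_1,\dots,y_{n-1}$, on which
\[p(h)=z(h)+u-h/B+\epsilon(h).\]
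Choose integers $b$ and $h_0\in[0,B]$ with $|b-u+h_0/B-\theta|\leq1/B$. In new
variables $s,t$, set
\[h=h_0+s+Bt,\qquad y=z(h)+b-t.\]
The terms linear in $t$ cancel, leaving
\[\xi_n=y-p(h)=b-u+(h_0+s)/B-\epsilon(h).\]
Fix $j>d$ so big that $N^CB^{-j}$ is negligible and $N^CS^{d-j}\leq B^{-j}$. Then fix
a standard $\eta>0$ such that $\eta(d+1)<1$ and $\eta j$ is below all positive
exponents in the $F_i$. Since $S\geq B^3$, our formulas define a patch of size
$H=B^{1-\eta}$. We check freeness in two cases.

\emph{Case 1: $\lambda_i=0$ for all $i>l$.}
Then $\lambda\cdot F$ is a polynomial in $y$, of some degree $d'\leq d$, with leading
coefficient $c=\sum\mu_ic_i$, where $0\neq\mu\in k^r$. The operator
$\partial_t-B\partial_s$ kills functions of $h$ and sends $y$ to $-1$. Hence
\[\partial_s(\partial_t-B\partial_s)^{d'}(\lambda\cdot F)(0)=\pm\, d'!\,c'(h_0).\]
If $\lambda\cdot F$ were inert, the left side would lie in $\QQ+\OO B^{d'}H^{-d'-1}$,
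and so at negligible distance from $\QQ$. But $c'(h_0)-\sum\mu_i\gamma_i$ is at
negligible distance from $\QQ$, and $\sum\mu_i\gamma_i\in\Omega\setminus k$. This
contradicts \eqref{gap}.

\emph{Case 2: $\lambda_i\neq0$ for some $i>l$.}
There is a greatest $e>0$ with $g_e\notin k(W\cap E[\theta])$. The kernel of
$\partial_\theta^j$ on $E_n$ consists of the polynomials in $E[\theta]$ of degree
less than $j$. By linear disjointness, $\partial_\theta^jg_e$ is therefore a nonzero
element of $\Omega$.

Differentiate $\lambda\cdot F$ at $0$, $j$ times in $s$. The $i$-th $s$-derivatives of
$\xi_0,\dots,\xi_{n-1}$ and $\epsilon$ are $\lesssim S^{-i}$, and $B/S$ is negligible.
So the term with exponent $e$ contributes
\[N^eB^{-j}\bigl(\partial_\theta^jg_e+\text{a negligible number}\bigr),\]
and a term with exponent $e'<e$ contributes $\lesssim N^{e'}B^{-j}$. A term with
exponent $e'>e$ is a polynomial of degree at most $d$ in $s/B$, whose coefficients are
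functions with $i$-th derivatives $\lesssim N^CS^{-i}$. It contributes
$\lesssim N^CS^{d-j}\leq B^{-j}$.

Thus the whole derivative is $N^eB^{-j}$, up to a tame, non-negligible factor. It is
negligible. It is not $\lesssim H^{-j}$, because $H^{-j}\leq N^{\eta j}B^{-j}$ and
$\eta j<e$. So $\lambda\cdot F$ is not inert.
\end{proof}

\begin{cor}\label{point}
There is an ordered field embedding $\psi:\rc(E_n(\X))\to\R^*$ over $K$ that sends
$\X,y_1,\dots,y_n$ into $\Z^*$ and has the following property. Suppose
$\beta=a+c+\epsilon$, where $a\in A_n$, $c\in E_n$ and $|\epsilon|\leq\X^{-e}$ for some
$e>0$. If $\psi(\beta)\in\Z^*$, then $\beta\in A_n$.
\end{cor}

\begin{proof}
Take a patch, evaluate at $h=0$, and extend to the real closure. This preserves
order, since $x(0)$ is large and $E_n$ is sent into $\OO$. Suppose
$\psi(\beta)\in\Z^*$. Then $\psi(c+\epsilon)$ lies in $\QQ$ and is negligibly close to
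$c$. By \eqref{gap}, $c\in k\cap E_n=K$. So $\psi(\epsilon)$ is a negligible element of
$\QQ$, and $\epsilon=0$.
\end{proof}

\section{A restricted Completion of $\doi$ plus full Collection}\label{model}

\subsection{Basics of the Model $\D$}
Our set of \emph{levels} is $\Lambda=\Q\times\Z$, ordered lexicographically. Each
level $q$ has an immediate predecessor $q^-$. Let $G=\mathrm{Aut}(\Lambda,<)$.

For finite $Y\subseteq\Lambda$, define real closed fields $\F(Y)$ as follows. Let
$\F(\varnothing)=\rc(\Q)$. For $q$ above $Y$, let $\F(Y\cup\{q\})$ be the field of
formal Puiseux series in $\X_q^{-1}$ over $\F(Y)$, with $\X_q$ positive infinite. Let
$\F$ be the directed union of these fields, and let $\F_q$ be the union of those with
$Y$ below $q$. The group $G$ acts on $\F$. We write $\PP_q$ for $\PP$ with the
indeterminate $\X_q$.

Let $\Gamma$ be the group of rationals with squarefree denominator. We build our ring
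from two kinds of \emph{variables}. Each variable has a finite nonempty
\emph{support}, whose maximum is its \emph{level}.
\begin{itemize}
\item The elements $\X_q^e$, for $0<e\in\Gamma$, have support $\{q\}$. These roots will
serve to make the set of the $\X_q$ definable.
\item The \emph{$y$-variables} $y_{s,i}=p_{s,i}+\theta_{s,i}$, defined below, have
support $s$.
\end{itemize}
Assign distinct positive integers $\nu(s,i)$ to the pairs consisting of the $G$-orbit
of $s$ and a number $i\in\N$. For $q=\max s$, let $\theta_{s,i}$ be the formal series
\[\theta_{s,i}=\exp\Bigl(\X_{q^-}^{-\nu(s,i)}\prod_{r\in s,\ r<q^-}\X_r\Bigr)\in\F_q.\]
It is infinitely close to $1$.

Let $K(s)$ be the field generated by the variables with support contained in $s$. For
$q=\max s$, put $s^\circ=s\setminus\{q\}$, and consider the variables of level $q$ with
support contained in $s$. Let $A(s)$ be the $K(s^\circ)$-algebra that they generate,
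and let $J(s)$ be the ideal of $A(s)$ that they generate. Let $E(s)\subseteq\F_q$ be the
real closure of the field generated by $K(s^\circ)$ and their $\theta$'s. Define
$A^i(s)$ and $E^i(s)$ in the same way, omitting the $y_{s,j}$ with $j\geq i$.

We choose the $p_{s,i}$ by recursion on $|s|$, and then on $i$. For as long as this is
possible, take
\[p_{s,i}\in\PP_q(E^i(s))\setminus\bigl(A^i(s)+E^i(s)\bigr),\]
with constant term $0$. For a singleton, start with $p_{\{q\},0}=\sqrt2\,\X_q$. The
rings involved are countable, so the usual bookkeeping ensures that
\begin{equation}\label{closed}
\PP_q(E(s))=A(s)+E(s)=J(s)+E(s).
\end{equation}
We make these choices for one $s$ in each orbit and transport them by $G$. This is
unambiguous. Indeed, the data for $s$ involve only the levels in $s$ and their
predecessors, and the stabilizer of $s$ fixes all of these.

Call a finite list of $y$-variables of level $q$ \emph{closed} if, for each member
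$y_{t,i}$, the coefficients of $p_{t,i}$ are algebraic over the field generated by
$K(t^\circ)$ and the $\theta$'s of the earlier members with support contained in $t$. By
induction on $(|t|,i)$, any finite set of $y$-variables of level $q=\max s$, with
supports contained in $s$, is part of a closed list of such variables.

\begin{lem}\label{independent}
The $\theta_{s,i}$ with $\max s=q$ are algebraically independent over the field $K_q$
generated by all variables of level below $q$. Consequently, a closed list with
supports contained in $s$ is a tower over $K(s^\circ)$. For each squarefree $n$, the
$\X_r^{1/n}$ and all the $y$-variables are algebraically independent over $\Q$.
\end{lem}

\begin{proof}
Put $T=\X_{q^-}^{-1}$. The arguments of $\exp$ are distinct monomials. So distinct
monomials in the $\theta_{s,i}$ are exponentials of distinct polynomials in
$T\F_{q^-}[T]$. Such exponentials are linearly independent over $\F_{q^-}(T)$: by
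differentiating a shortest relation, one would obtain a rational function whose
logarithmic derivative is a nonzero polynomial. Since $K_q$ is algebraic over
$\F_{q^-}(T)$, the first assertion follows. The second is immediate. For the third,
apply the independence of the variables of a tower at each level.
\end{proof}

Let $J_q$ be the union of the $J(s)$ with $\max s=q$. It is a $K_q$-vector space, closed
under multiplication. So
\[R=\Z+\sum_{q\in\Lambda}J_q\]
is a $G$-invariant subring of $\F$. Our model is $\D=R^{\geq0}$. The ring $R$ is the
directed union of the rings $R(s)$ given by $R(\varnothing)=\Z$ and
$R(s)=R(s^\circ)+J(s)$. The fraction field of $R(s)$ is $K(s)$.

\subsection{$\D$ is a model of $\doi$}
Variables with incomparable supports were chosen without regard to each other. We show
first that they do not interfere. The idea is to specialize all variables outside one
support.

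\begin{lem}\label{discrete}
If $q=\max s$, then $A(s)\cap\F_q=K(s^\circ)$.
\end{lem}

\begin{proof}
We use induction on $|s|$. By Lemma~\ref{wilkie}, it suffices to treat $A^0(s)$. Suppose
$P\in A^0(s)\cap\F_q$ and $P\notin K(s^\circ)$. Clearing denominators, we may assume that
$P$ is an integer polynomial in $y$-variables and in the $\X_r^{1/n}$, for one
squarefree $n$. Some $y$-variable of level $q$ must occur in $P$. Let $u\subsetneq s$ be
maximal among the supports of these variables. For a subring $Z$ of $\F$, write
$\overline Z=Z[\sqrt{-1}\,]$. The fields $\overline{E(t)}$ are algebraically closed.

Put the $y$-variables of level $q$ in $P$ into a closed list. As \emph{coordinates}, take
first finitely many of the lower-level $y$-variables and $\X_r^{1/n}$, and then the
$\theta$'s of the list, in order. We give $\theta_{t,i}$ the support $t$. Include all
lower-level variables of $P$. Include enough further ones that each coefficient of each
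$p_{t,i}$ in the list is algebraic over the earlier coordinates with support contained
in $t$. For each such coefficient, fix a nonzero polynomial equation over the ring
generated by those coordinates.

The coordinates with support contained in $u$ lie in $E(u)$. The others, say
$\zeta_1,\dots,\zeta_m$ in order, are algebraically independent over $E(u)$. Let $B_j$ be
the $\overline{E(u)}$-algebra generated by $\zeta_1,\dots,\zeta_j$ and the coefficients
of those $p_{t,i}$ whose $\theta_{t,i}$ is among $\zeta_1,\dots,\zeta_{j+1}$ (with
$\zeta_{m+1}$ omitted). Then $B_0=\overline{E(u)}$. Also, $\zeta_j$ is transcendental over
$B_{j-1}$, and $B_j$ is finitely generated and algebraic over $B_{j-1}[\zeta_j]$.

We use a standard fact about homomorphisms into $\overline{E(u)}$. For nonzero
$b_j\in B_j$, there is a nonzero $b_{j-1}\in B_{j-1}$ such that any homomorphism on
$B_{j-1}$ not killing $b_{j-1}$ extends to $B_j$ without killing $b_j$, with any
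prescribed value at $\zeta_j$ outside a finite set. To see this, choose a nonzero
$f\in B_{j-1}[\zeta_j]$ such that $B_j[1/b_j,1/f]$ is integral over
$B_{j-1}[\zeta_j,1/f]$, and take for $b_{j-1}$ any nonzero multiple of the leading
coefficient of $f$.

View $P$ as a polynomial in the $y_{u,i}$, and let $P_1\neq0$ be the coefficient of a
nonconstant monomial. As a Puiseux polynomial in $\X_q$, $P_1$ has a nonzero coefficient
$b_m\in B_m$. Choose $b_{m-1},\dots,b_0$ by the fact above. When
$\zeta_j=\theta_{t,i}$, include as factors of $b_{j-1}$ the leading coefficients of the
equations fixed for $p_{t,i}$.

We now extend the identity on $B_0$, step by step, to a homomorphism $\phi$ on $B_m$ that
kills no $b_j$. We apply $\phi$ to Puiseux polynomials coefficientwise. If $\zeta_j$ is a
lower-level variable, send it to a suitable integer. If $\zeta_j=\theta_{t,i}$, we
arrange that
\[\phi(\theta_{t,i})\in\overline{E(t\cap u)}\qquad\text{and}\qquad
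\phi(y_{t,i})\in\overline{A(t\cap u)}.\]
This is possible for the following reason. The earlier coordinates with support
contained in $t$ have been sent into $\overline{E(t\cap u)}$. By the fixed equations, so
have the coefficients of $p_{t,i}$. Since $q\in t\cap u$, \eqref{closed} gives
$c\in\overline{E(t\cap u)}$ with $\phi(p_{t,i})+c\in\overline{A(t\cap u)}$. Send $\zeta_j$ to
a suitable element of the infinite set $c+\Z$.

Now $\phi$ fixes the $y_{u,i}$. By the maximality of $u$, it sends every other variable of
$P$ into $\overline{A^0(u)}$. As $\phi(P_1)\neq0$, the element $\phi(P)$ is a nonconstant
polynomial in the $y_{u,i}$ over $\overline{A^0(u)}$. On the other hand, $P\in\F_q$ gives
$\phi(P)\in\overline{E(u)}$. The induction hypothesis, applied to real and imaginary
parts, yields $\phi(P)\in\overline{K(u^\circ)}$. This contradicts
Lemma~\ref{independent}.
\end{proof}

It follows that $J_q\cap\F_q=0$. So the nonzero elements of $J_q$ are infinite over $\F_q$,
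and $R=\Z\oplus\bigoplus_qJ_q$ is discretely ordered. The \emph{level} of an element of
$R$ is the greatest $q$ at which it has a nonzero component. Integers have level
$-\infty$.

\begin{lem}\label{open}
$\D\models\iopen$.
\end{lem}

\begin{proof}
Let $U$ be the additive group of elements of $\F$ at finite distance from $R$. We show, by
induction on $|s|$, that $U$ contains all Puiseux series in $\X_q^{-1}$ over $E(s)$, where
$q=\max s$. These series form a real closed field containing $K(s)$, so Shepherdson's
theorem then applies. By \eqref{closed}, it is enough to show $E(s)\subseteq U$. Put
$r=q^-$.

If $r\in s$, then $K(s^\circ)$ and the relevant $\theta$'s lie in the field of Puiseux series
in $\X_r^{-1}$ over $E(s^\circ)$. So does $E(s)$, and we use the induction hypothesis.

Suppose $r\notin s$. Then $E(s)$ consists of Puiseux series in $\X_r^{-1}$ over
$\rc(K(s^\circ))$. The latter field is contained in $U$, by the induction hypothesis, or
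trivially if $s^\circ$ is empty. By \eqref{closed}, the terms of positive degree of such a
series agree with those of some $a\in J(s^\circ\cup\{r\})$. It remains to show that the
constant term $a(0)$ is in $U$.

This constant term is a polynomial over $K(s^\circ)$ in $\theta$'s of variables of level $r$.
If $r^-\in s^\circ$, replace these series by sufficiently long partial sums. If
$r^-\notin s^\circ$, replace them by $1$. In both cases we obtain an element of $K(s^\circ)$
infinitely close to $a(0)$.
\end{proof}

\begin{lem}\label{correct}
Each ordered ring $R(s)$ has an embedding into $\Z^*$ under which $K(s)$ is algebraically
closed in $\Q^*$. Hence $\D$ satisfies all true universal sentences.
\end{lem}

\begin{proof}
We use induction on $|s|$; the empty case is clear. Let $q=\max s$, and identify
$R(s^\circ)$ and $K=K(s^\circ)$ with their images.

We want to realize in $\Z^*$ the diagram of $R(s)$, together with the following conditions:
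each monic polynomial over $R(s)$ with no root in $K(s)$ is to have no root in $\Z^*$. This
suffices, because $\Z^*$ is integrally closed, and an element algebraic over $K(s)$ becomes
integral over $R(s)$ after multiplication by a nonzero element of $R(s)$. By saturation, we
need only consider finitely many elements and finitely many polynomials, with coefficients
among those elements.

By \eqref{closed}, each root $\beta\in\rc(K(s))$ of these polynomials has the form
$a+c+\epsilon$, where $a\in A(s)$, $c\in E(s)$, and $\epsilon$ is bounded by a negative power of
$\X_q$. Choose a closed list $y_1,\dots,y_n$ with supports contained in $s$, and a squarefree
$m$, so that the given elements and the $a$'s lie in $K[\X_q^{1/m},y_1,\dots,y_n]$, and the
$c$'s lie in $E_n$.

Elements of $J(s)$ have no constant term as polynomials in the variables. So, for a suitable
common denominator $d>0$ in $R(s^\circ)$, the given elements lie in
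\[R(s^\circ)[\X,\,y_1/d,\dots,y_n/d],\qquad\text{where }\X=\X_q^{1/m}/d.\]
With respect to $\X$, the $y_i/d$ form a tower over $K$. It is discrete by
Lemma~\ref{discrete}. The embedding $\psi$ of Corollary~\ref{point} sends the given elements
into $\Z^*$. The roots in $\R^*$ of the image polynomials are the $\psi(\beta)$. None of them
is in $\Z^*$, since $\beta\notin K(s)$.
\end{proof}

\subsection{Definable cuts, generators and orbits}
By Lemma~\ref{dorroh}, $\omega$ is $\Delta_0$-definable in $\D$. We define:
\begin{itemize}
\item $u\ll v$ iff $v\notin\omega$ and, for each $n\in\omega$, the sequence $(1,u,\dots,u^n)$ has
a code below $v$.
\item $\iota(x,c)$ iff, for each $n\in\omega$ below $c$, some sequence
$x=w_0\ll w_1\ll\dots\ll w_n$ has a code below $c$.
\end{itemize}
Both are $\Delta_0$. The elements below a given level form a cut, which contains codes for its
tuples. So $u\ll v$ says that $u$ has lower level than $v$. It follows that, if $c$ has level
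$(a,z)$, then
\begin{equation}\label{cuts}
I_c=\{x<c:\iota(x,c)\}=\Bigl(\Z+\sum_{q\in(-\infty,a)\times\Z}J_q\Bigr)^{\geq0}.
\end{equation}
We call the elements $\X_q$ the \emph{generators}.

\begin{lem}\label{generators}
The set of generators is definable in $\D$.
\end{lem}

\begin{proof}
Call a nonstandard $a$ \emph{rooted} if it has a $p$-th root in $\D$ for every standard prime
$p$. This is definable, using sequences. We claim that the rooted elements are exactly the
infinite monomials $\prod\X_r^{e_r}$ with all $e_r\in\Z$. These monomials are clearly rooted.

For the converse, the fraction field of $R$ is the union, over squarefree $n$, of the rational
function fields in the $\X_r^{1/n}$ and the $y$-variables. When $n$ is replaced by a multiple,
irreducible polynomials other than the $\X_r^{1/n}$ remain squarefree and pairwise coprime. So
the multiplicity of such a polynomial in a rooted element is divisible by every prime, and is
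zero. Hence the element and its roots have the form $\rho\prod\X_r^{e_r}$, with $\rho\in\Q^{>0}$
and $e_r\in\Gamma$. The existence of all these roots forces $\rho=1$ and $e_r\in\Z$.

Consider the rooted $a$ that are not products of two rooted elements of the same level as $a$.
They are the $a=c\X_q$, with $c$ a monomial in lower generators. Among them, the generators are
those for which
\[\exists b\,\bigl(\forall d\,(0<d\ll a\to d\mid b)\ \wedge\ \tfrac12<b-\sqrt2\,a<2\bigr).\]
Indeed, such a $b$ has level $q$, and the divisibility condition says that $b\in J_q$. Then
$b-c\,y_{\{q\},0}\in J_q\cap\F_q=0$. For this $b$, we have $b-\sqrt2\,a=c\,\theta_{\{q\},0}$, which
lies between $1/2$ and $2$ iff $c=1$.
\end{proof}

\begin{lem}\label{orbits}
The relation of lying in the same $G$-orbit is definable in $\D$.
\end{lem}

\begin{proof}
Let $R'$ be the least subring of $R$ that contains the generators and the integer part of each
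element of $\rc(R')$. We have $y_{s,i}=\lfloor p_{s,i}+3/2\rfloor$ and
$\theta_{s,i}=y_{s,i}-p_{s,i}$. By induction on $(|s|,i)$, all variables are therefore in $R'$. So
$R$ is algebraic over $R'$, and $R=R'$. By quantifier elimination for real closed fields, each
element of $\D$ is thus the unique solution of an existential formula with generators as
parameters.

Two increasing tuples of generators of equal length are in the same orbit iff corresponding gaps
contain equally many generators, where the number is finite or infinite. This is definable, by
Lemma~\ref{generators} and sequences of length in $\omega$. Satisfaction for existential formulas
is also definable, since such sequences let us evaluate terms.

Now $a$ and $b$ are in the same orbit iff there are increasing tuples $\bar g,\bar g'$ of
generators in the same orbit, and an existential $\varphi$, such that $a$ is the unique solution
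of $\varphi(x,\bar g)$ and $\varphi(b,\bar g')$ holds.
\end{proof}

\subsection{Completing $\doi$ plus Collection}
We apply Theorem~\ref{criterion} to $\D$ and $G$. Its first three assumptions are given by
Lemma~\ref{dorroh}, Lemma~\ref{orbits} and \eqref{cuts}.

For the fourth, let $c$ have level $(a,z)$. An element of $I_c$ lies in some $R(s)$ with
$s\subseteq(-\infty,a)\times\Z$. Any element of $\D$ lies in some $R(t)$. There is an order
automorphism of $\Q$ that fixes the first coordinates of $s$ and moves those of $t$ below $a$. It
induces the required member of $G$.

Together with Lemmas~\ref{open} and \ref{correct}, this proves Theorem~\ref{main}, apart from the
two algebraic properties treated next.

\subsection{Free Riders}
The ring $R$ is \emph{normal}. Suppose $u/v$ is integral over $R$, with $v>0$. Division with
remainder gives $u=dv+r$, with $0\leq r<v$. That the equation of integrality implies $r=0$ is a
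true universal statement, so it holds in $R$.

The elements $y\pm1$, for $y=y_{\{q\},0}$, are \emph{twin primes}, and they are cofinal as $q$
varies. To see that they are prime, let $R_q=\Z+\sum_{r\leq q}J_r$ and $A_q=K_q\oplus J_q$. The
element $y\pm1$ divides all members of $J_r$ for $r>q$, so $R/(y\pm1)\cong R_q/(y\pm1)$. Comparing
$K_q$-components gives $(y\pm1)A_q\cap R_q=(y\pm1)R_q$. So our quotient embeds in $A_q/(y\pm1)$,
which is a domain by Lemma~\ref{independent}. The proof of Theorem~\ref{main} is complete.

\section{The Limits of Improvement}\label{limits}

\begin{proof}[Proof of Theorem~\ref{sharp}(1)]
Suppose a consistent set $T$ of $\Sigma_2$-sentences proves $\pam+\coll$. By compactness, $T$ has a
model with a nonstandard element $a$ above witnesses for all its axioms. The cut
$I=\{x:x<a^n\text{ for some }n\in\N\}$ then satisfies $T$.

Let $\pi(n,y)$ say that $y$ ends a sequence of length $n+1$ that starts with $1$ and in which each
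further entry is $a$ times the previous one. For standard $n$, its only solution in $I$ is $a^n$.
Apply collection in $I$ to
\[\forall n{<}a\,\exists y\,\bigl(\pi(n,y)\vee\neg\exists z\,\pi(n,z)\bigr).\]
We obtain a bound in $I$ for all the $a^n$, which is absurd.
\end{proof}

The second part uses Julia Robinson's congruence for Pell equations \cite{Ro}; compare \cite{Ka}.

\begin{proof}[Proof of Theorem~\ref{sharp}(2)]
Write $a=u+2$. Let $P(u,y)$ be $\exists x{\leq}ay+1\,(x^2+y^2=a^2y^2+1)$, and let $Q(u,y)$ be
$P(u,y)\wedge y>0\wedge u+1\mid y$. In $\N$, the solutions of $P(u,y)$ are $y_0=0$, $y_1=1$ and
$y_{n+1}=2ay_n-y_{n-1}$, and $y_n\equiv n\pmod{u+1}$. So $Q(u,y)$ implies $y\geq2^u$ in $\N$.
Moreover, division with remainder and the following statements are true
$\forall\mathsf E_1$-sentences.
\begin{enumerate}[(a)]
\item For all $u,w$, there is a $y$ with $w<y\leq2a(w+1)$ and $P(u,y)$.
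\item If $y<y'$ both satisfy $P(u,\cdot)$ and have the same remainder modulo $u+1$, then $Q(u,y'')$
holds for some $y''\leq y'$.
\end{enumerate}

Work in a model of the theory in question. Suppose that, for some $u$, no $y$ satisfies $Q(u,y)$. By
(b), each remainder $r\leq u$ belongs to at most one solution of $P(u,y)$. Collection then bounds all
the solutions, contrary to (a). So $\forall u\,\exists y\,Q(u,y)$ holds.

Let $\forall\bar x\,\exists\bar z\,\varphi$, with $\varphi$ open, be a theorem of $\ea$. By Parikh's
theorem for this theory, it has witnesses in $\N$ bounded by an $m$-fold exponential of $\sum\bar x$,
for some $m$. So
\[\forall\bar x\,\forall\bar w\,\Bigl(Q\bigl(\textstyle\sum\bar x,w_1\bigr)\wedge
\bigwedge_{1\leq i<m}Q(w_i,w_{i+1})\to\exists\bar z{\leq}w_m\,\varphi\Bigr)\]
is a true $\forall\mathsf E_1$-sentence. Hence our model satisfies all $\forall\exists$-theorems of
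$\ea$.

These theorems axiomatize $\ea$. Indeed, $\ea$ proves the MRDP theorem \cite{GD}, so embeddings between
its models are $\Delta_0$-elementary. Being a $\Pi_2$-theory, it is therefore preserved under unions
of chains, and the Chang--\L o\'s--Suszko theorem applies. Finally, $\mathrm I\Delta_0+\coll$ proves
$\mathsf{PA}$ \cite[Chapter 7]{Kb}. The assertion about completions follows from
\cite[Theorem B]{EV}.
\end{proof}

\section{A Final Word}

Some true $\forall\mathsf E_1$-sentences must fail in $\D$, by Theorem~\ref{sharp}. The four squares
theorem is one. The existence of greatest common divisors also fails: the common divisors of $\X_q$
and $y_{\{q\},0}$ are exactly the nonzero elements of level below $q$. So the following part of the
question from \cite{ELV} is not settled here.

\begin{question}
Does $\iopen+\coll$ with the B\'ezout property have a consistent completion of restricted complexity?
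Does $\doi+\coll$ with the B\'ezout property prove $\mathsf{PA}$?
\end{question}

\end{document}
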